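\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\oM}{\overline M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sT}{\mathsf T}
\newcommand{\sU}{\mathsf U}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Deck}{Deck}
\DeclareMathOperator{\ord}{ord}

\title[The three compact components of secondary Burniat surfaces]
{KSBA compactifications of the three components\\ of secondary Burniat surfaces}
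\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, without normalizing, the closures in the moduli space of stable surfaces of the three components that contain Burniat surfaces with $K^2=4$ or $5$. The two closures in degree $4$ are finite quotients of explicit smooth varieties. The closure in degree $5$ is not normal: it crosses itself along a divisor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Secondary Burniat surfaces are surfaces of general type with $p_g=0$ and $K^2=4$ or $5$ whose bicanonical map is a $\bZ_2^2$-cover of a del Pezzo surface. By Bauer and Catanese \cite{BC10,BC13}, they lie in three connected components of the moduli space, each of them irreducible. The non-nodal surfaces of degree $4$ form a surface $M_{4a}$, and those of degree $5$ form a threefold $M_5$. The nodal surfaces of degree $4$ form only a divisor $M_{4b}$ in the threefold $M_{4e}$ of extended Burniat surfaces.

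Building on \cite{AP26,Hu14}, Alexeev and Hu \cite{AH} described the normalizations of the closures of $M_{4a}$, $M_{4b}$ and $M_5$ in the KSBA moduli space. This leaves two problems: to compactify the whole component $M_{4e}$, and to find the closures themselves. The second is noted as difficult in \cite[Section 5]{AH}. We solve both.

We write $\oM_d$ for the reduced closure of $M_d$, and call the corresponding reduced closed substack its moduli stack. The boundary is the locus of surfaces with non-canonical singularities. Two smooth branches are \emph{transversal} if their tangent spaces meet only in $0$. If a nodal curve $C$ in a smooth threefold is the union of two smooth, possibly disconnected, curves $C_1,C_2$, then $\Bl_C^+$ denotes the blowup of the ideal $I_{C_1}I_{C_2}I_C$. It is smooth.

\begin{theorem}\label{thm:4a}
One has $\oM_{4a}\simeq\Sigma/(S_3\times S_2)$, where $\Sigma=\Bl_3\bP^2$. The boundary is a union of two divisors. The moduli stack is smooth except at one point, where it has two smooth transversal branches.
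\end{theorem}

\begin{theorem}\label{thm:4e}
Let $\bP^3$ be the space of $(1,1)$-curves in $\bP^1_s\times\bP^1_t$. Let $C\subset\bP^3$ be the union of the eight lines formed by the curves that contain a fiber of $s$ or $t$ over $0,\infty,1$ or $-1$. Let $\Gamma$ be the group of order $32$ generated by $s\mapsto-s$, $s\mapsto1/s$ and $s\leftrightarrow t$. Then
\[
\oM_{4e}\simeq(\Bl_C^+\bP^3)/\Gamma .
\]
The boundary is a union of eight divisors and one curve. The moduli stack is smooth except at three points, where it has respectively $2$, $2$ and $3$ smooth, pairwise transversal branches. The divisor $\oM_{4b}\subset\oM_{4e}$ is normal.
\end{theorem}

\begin{theorem}\label{thm:5}
The space $\oM_5$ is seminormal but not normal. Its normalization map is an isomorphism away from one boundary divisor, and is generically two-to-one on that divisor. \'Etale locally, the singularities of the moduli stack are:
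\begin{enumerate}
\item $\bA^2\times\{xy=0\}$, along a surface;
\item $\bA^1\times(\langle e_1,e_2\rangle\cup\langle e_2,e_3\rangle\cup\langle e_3,e_4\rangle)\subset\bA^1\times\bA^4$, along a curve;
\item $\bigcup_{i\in\bZ/5}\langle e_{i-1},e_i,e_{i+1}\rangle\subset\bA^5$, at one point.
\end{enumerate}
\end{theorem}

The normalization of $\oM_5$ is the variety found in \cite{AH}. In Section~\ref{sec:5} we list all the fibers of the normalization map, which by seminormality determine $\oM_5$. By contrast, the normalization map in degree $6$ is bijective \cite{AP26}. The difference arises because a reducible stable surface may carry several $\bZ_2^2$-actions with the same quotient, each with its own smoothing.

Our results amend \cite{AH} in three places. The group in Theorem~\ref{thm:4a} is twice as large as in \cite[Theorem 1.2]{AH}, since the extra relabeling $\sigma$ observed there has to be divided out (compare the group quoted in \cite{Ale25}). The type G divisor in that case belongs to the boundary. Finally, reducible covers have additional automorphisms, so the moduli stacks are not gerbes over the quotient stacks given there.

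The reduction to pairs and the toric degenerations come from \cite{AP26}. The family of pairs in degree $5$ is that of \cite{AH}; we reconstruct it because we need its equations. We do not treat degree $3$, nor the other components of the KSBA space that may meet these closures. We work over $\bC$.

\section{Definition of Burniat surfaces}\label{sec:def}

Let $G=\bZ_2^2=\{0,g_1,g_2,g_3\}$. We call $g_i$, or its index $i\in\bZ/3$, a \emph{color}. Let $Y$ be a normal projective surface with torsion-free class group. Effective divisors $D_1,D_2,D_3$ with $\sum g_i\otimes[D_i]=0$ in $G\otimes\Cl Y$ define a unique $S_2$ cover $\pi\colon X\to Y$ with group $G$ \cite{Par91,AP12}. Put $D=\sum D_i$ and $L=2K_Y+D$.

\smallskip\emph{Degrees $5$ and $4a$.} View $\Sigma$ as the closure of the torus $r_1r_2r_3=1$ in $(\bP^1)^3$. Put
\begin{equation}\label{eq:f}
f_i=r_{i-1}(r_i-1)(r_i-\lambda_i)/r_i,
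\end{equation}
and give a curve the color $\sum\ord(f_i)g_i$. Thus the curves $r_i=1$ and $r_i=\lambda_i$ have color $i$, and the two sides of the boundary hexagon that they meet have color $i-1$. Blowing up the point $(1,1,1)$ gives a Burniat pair $(Y,\frac12D)$ of degree $5$. If $\lambda_1\lambda_2\lambda_3=1$, blowing up the point $\lambda$ as well gives a pair of type $4a$.

\smallskip\emph{Degree $4e$.} Blow up four points $P_1,\dots,P_4$ on a smooth $(1,1)$-curve in $\bP^1\times\bP^1$, and contract that curve to a node. Let $A_j,B_j$ be the two rulings through $P_j$. Let $H_1$ and $H_2$ be $(1,1)$-curves through $P_1,P_2$ and through $P_3,P_4$. Take the strict transforms
\[
D_1=A_1+A_2+H_1,\qquad D_2=A_3+A_4+H_2,\qquad D_3=B_1+B_2+B_3+B_4 .
\]
These are the extended Burniat divisors of \cite[Definition 1.1]{BC13}, where the two rulings are $|L-E_2|$ and $|L-E_3|$. The nodal Burniat surfaces arise when one of the conics $H_i$ passes through the node.

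In all cases $L=-K_Y$ and $h^0(2K_X)=K_X^2+1=h^0(L)$. So $G$ acts trivially on $H^0(2K_X)$.

\section{Covers and branches}

We use the theory of stable families from \cite{Kol23}. In particular, a pair over a smooth base is locally stable if and only if it remains slc after adding the preimage of any snc divisor of the base \cite[4.54, 4.55]{Kol23}. Also, Isom schemes of stable families are finite and unramified. Germs are \'etale or analytic.

\subsection{Families of covers}
Let $(\cY,\frac12\cD)\to S$ be a stable family over a smooth germ whose general fiber is a Burniat pair. The \emph{pieces} of a fiber $Y$ are its normalized components, with their double curves and divisors $D_i$. We assume the following, which will be visible in each of our families: every double curve joins two different pieces, $|L|$ maps $Y$ birationally onto its image, and the three $D_i$ are distinct on each piece.

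At a general point of a double curve $C$, write $\cY$ as $xy=h$. The cover of a piece may be ramified along $C$. Its inertia element $g_C$ is the color of $C$, and $C$ is \emph{uncolored} if $g_C=0$. On each piece,
\begin{equation}\label{eq:parity}
\sum g_i\otimes[D_i]+\sum g_C\otimes[C]=0 .
\end{equation}
This determines the $g_C$ when the classes $[C]$ are independent modulo $2$, as they will be over general points of divisors in $S$.

\begin{lemma}\label{lem:cover}
Suppose that over the general point of each divisor $\{t=0\}\subset S$, every double curve is uncolored or has $h=t^k$ with $k$ even. Then the Burniat covers extend to a stable family $\cX\to S$ with $\cX/G=\cY$. At a general point over a double curve, $\cX$ is $xy=h$ if the curve is uncolored, and $xy=\sqrt h$ if it is colored.
\end{lemma}

\begin{proof}
The classes $\frac12(D_i+D_j)$ on the geometric generic fiber are unique, and $\cY\to S$ has a section through its smooth locus. So the cover is defined over the function field of $S$.

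The complement of $t=0$ in $\{xy=t^k\}$ has local fundamental group $\bZ^2$. The loops around the two pieces differ by $k$ times the loop around $C$ inside a piece. By hypothesis, all components over $t=0$ therefore have the same inertia, and we remove it by twisting the cover by $\sqrt t$. The normalization $\cX$ of $\cY$ in the twisted cover has $K_\cX=\pi^*(K_\cY+\frac12\cD)$, so it is stable by the criterion above. The last assertion holds because a nonzero $g_C$ acts by $(x,y)\mapsto(-x,-y)$.
\end{proof}

\begin{lemma}\label{lem:iso}
Let $X\to Y$ and $X'\to Y'$ be fibers of such families.
\begin{enumerate}
\item Every isomorphism $X\to X'$ descends to $Y\to Y'$. On each piece it preserves the $D_i$ up to a permutation of colors. The permutations on the two sides of an uncolored double curve agree.
\item The group $\Deck X=\Aut(X/Y)$ consists of the tuples of elements of $G$, one for each piece, that agree modulo $g_C$ across each double curve $C$.
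\item Suppose that the pieces have torsion-free class groups, and that the difference map $\prod_{\rm pieces}G\to\prod_CG/\langle g_C\rangle$ is surjective. Then every isomorphism $Y\to Y'$ that permutes the colors of the $D_i$ and of the double curves as in (1) lifts to $X\to X'$.
\item If a tangent vector to $S$ deforms $X$ trivially, then it deforms $(Y,D_1,D_2,D_3)$ trivially. The derivative of $h$, respectively $\sqrt h$, along this vector vanishes on each uncolored, respectively colored, double curve.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) One has $H^i(X,2K_X)=0$ for $i>0$ \cite[Corollary 1.9]{Fuj14}. By base change, $G$ acts trivially on $H^0(2K_X)$ for every fiber. So the bicanonical map is $X\to Y$ followed by the birational map $|L|$. An isomorphism therefore preserves general $G$-orbits, and it descends.

On a free orbit, $G$ is the normal four-group in $S_4$. Hence over each piece the isomorphism normalizes $G$. The $D_i$ are recovered from the multiplication maps between the eigensheaves of $\pi_*\cO_X$. A general orbit over an uncolored double curve is free, which gives the last claim.

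(2) The $D_i$ are distinct, so the permutations in (1) are trivial. Since $X$ is demi-normal, a tuple defines an automorphism exactly when it is compatible with the gluing in codimension one.

(3) The isomorphism lifts over each piece. Along $C$, the two gluings then differ by an element of $G/\langle g_C\rangle$, and we can correct all these differences at once.

(4) Since $X$ has no infinitesimal automorphisms, a trivialization is $G$-equivariant. Now use the eigensheaves and Lemma~\ref{lem:cover}.
\end{proof}

\subsection{Counting branches}
For each component $M$ we will construct a smooth projective variety $Z$ with an action of a finite group $\Gamma$. For each $z\in Z$ we will give a \emph{chart}: a smooth germ $S_z$, Galois of some degree $e_z$ over the germ of $Z/\Gamma$ at $[z]$, carrying a stable family with central fiber $X_z$. We will check that:
\begin{itemize}
\item[(A)] the general fibers are the general surfaces of $M$, and two of them are isomorphic exactly when they lie over the same point of $Z/\Gamma$;
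\item[(B)] the Kodaira--Spencer map of each chart is injective.
\end{itemize}
Let $a$ be the number of automorphisms of a general surface in $M$. Near $[X]$ the moduli stack of $\oM$ is $[V/\Aut X]$ for a reduced germ $V\subset\operatorname{Def}X$. The \emph{branches} at $X$ are the components of $V$.

\begin{proposition}\label{prop:count}
Assume (A) and (B). Then $\nu\colon Z/\Gamma\to\oM$ is the normalization. The branches at $X$ are smooth, and their number is
\begin{equation}\label{eq:count}
\sum_{[z]:\ X_z\simeq X}\frac{|\Aut X|}{a\,e_z},
\end{equation}
each term being a positive integer. If there is only one such $[z]$, then $\nu$ is an isomorphism near it in each of the following cases:
\begin{enumerate}
\item there is one branch;
\item there are two transversal branches;
\item there are three pairwise transversal branches, and the stabilizer of a branch fixes no nonzero vector tangent to it.
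\end{enumerate}
\end{proposition}

\begin{proof}
The charts define $\nu$, which is birational by (A) and finite by (B). By (B), each isomorphism $X_z\simeq X$ embeds $S_z$ as a branch. All branches arise in this way because $\nu$ is finite and surjective. Different points $[z]$ give different branches by (A).

The stabilizer of the branch $S_z$ in $\Aut X$ is the automorphism group of the family over $S_z$. By (A), it acts on $S_z$ by deck transformations over $Z/\Gamma$. Each deck transformation has exactly $a$ lifts, since the dominant components of a finite unramified scheme over the smooth germ $S_z$ are sections. This proves \eqref{eq:count}.

For the last claim, let $f$ be a function on one branch that vanishes at the origin and is invariant under the stabilizer. By transversality, the ideal of any other branch restricts onto the maximal ideal $\mathfrak m$ of this one. In case (3) we have $f\in\mathfrak m^2$. So in every case $f$ extends by zero to a function on $V$. The sum of its translates is an $\Aut X$-invariant extension of $f$.
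\end{proof}

We will use two more facts. First, $G$ fixes the branch $S_z$ pointwise, and a deck transformation of $S_z$ that does not change the equations of $(\cY,\cD_i)$ lifts to an element of $\Deck X$. Second, near a node of $C$ choose coordinates with $I_{C_1}=(x,z)$ and $I_{C_2}=(y,z)$. Then $\Bl_C^+$ is covered by the five charts
\begin{equation}\label{eq:charts}
\Big(\frac xz,\frac yz,z\Big),\quad
\Big(\frac xz,\frac zy,y\Big),\quad
\Big(\frac zx,\frac yz,x\Big),\quad
\Big(\frac zx,\frac zy,\frac{xy}z\Big),\quad
\Big(x,y,\frac z{xy}\Big).
\end{equation}

\section{Irreducible components}\label{sec:pieces}

The following pieces recur, up to permuting colors. They are the components $\#4$, $\#2$ and $\#3_1$ of \cite{AH}. Here $\kappa\in\bC$ and $p,q\in\bC^*$.
\begin{itemize}
\item $\sP$ is $\bP^2$, with double lines $x=0$ and $y=0$, and
\[D_1=\{y=1\},\quad D_2=\{x=1\}+(\text{line at infinity}),\quad D_3=0.\]
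\item $\sQ_\kappa$ is $\bP^1\times\bP^1$, with double lines $x=0$ and $y=0$, and
\[D_1=\{x=1,\infty\},\quad D_2=\{y=1\},\quad D_3=\{y=\infty\}+\{\kappa xy=1\}.\]
The last curve has bidegree $(1,1)$, also for $\kappa=0$.
\item $\sU(p,q)$ is $\bP^1\times\bP^1$, with double curve the diagonal $r=r'$, and
\[D_1=\{r=p,\infty\},\quad D_2=\{r=0\}+\{r'=0\},\quad D_3=\{r'=q,\infty\}.\]
\end{itemize}
All these pairs are log canonical.

On each double line of $\sP$ and $\sQ_\kappa$, the divisor $D$ cuts out the point $1$ once and the point $\infty$ twice. On $x=0$ both contributions at $\infty$ have the same color, and we call this line \emph{pure}. The line $y=0$ is \emph{mixed}. A \emph{wheel} is a cycle of such pieces in which the pure line of each is glued to the mixed line of the next, matching $0,1,\infty$. We write it as a cyclic word, and put $\sQ_\infty=\sP\sP$.

The cover of a double line of a wheel is unramified at $\infty$, as seen from the pure side. So the color of the line is the sum of the two colors at $\infty$ on the mixed side. By \eqref{eq:parity}, the two double lines of each piece then have different nonzero colors. The diagonal of $\sU$ has color $2$.

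Let $Y_\mu$, with $\mu=p/q$, be the union of two copies of $\sU(p,q)$ whose diagonals are glued by exchanging $0$ and $\infty$ and preserving $\{p,q\}$. By Lemma~\ref{lem:iso}(3), a wheel or $Y_\mu$ determines its cover up to isomorphism. Denote the cover of $Y_\mu$ by $X_\mu$.

\begin{lemma}\label{lem:pieces}
\begin{enumerate}
\item Covers of two wheels are isomorphic if and only if the cyclic words agree. For a wheel with $n$ pieces, $|\Deck X|=2^n$, and $\Aut X/\Deck X$ is the group of rotations of the word.
\item The isomorphisms $\sU(p,q)\to\sU(p',q')$ that fix the point $\infty$ of the diagonal induce on it the scalings taking $\{p,q\}$ to $\{p',q'\}$. Each such scaling extends in one way if $p\ne q$, and in two ways if $p=q$.
\item $X_\mu\simeq X_{\mu'}$ if and only if $\mu'=\mu^{\pm1}$. One has $|\Deck X_\mu|=8$, and $|\Aut X_\mu|=16,32,64$ for $\mu\ne\pm1$, $\mu=-1$, $\mu=1$ respectively.
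\end{enumerate}
Moreover, varying $\kappa$ or $p/q$ deforms the piece nontrivially to first order.
\end{lemma}

\begin{proof}
The (bi)degrees of the $D_i$ show that an isomorphism between pieces $\sP$ or $\sQ_\kappa$ preserves the colors and each double line. It fixes $0,1,\infty$ on both lines, so it is the identity.

An isomorphism between pieces $\sU$ preserves $D_2$, so it fixes $0$. If it also fixes $\infty$, it is a simultaneous scaling of $r$ and $r'$, possibly composed with $r\leftrightarrow r'$. The latter exchanges the colors $1$ and $3$. On $Y_\mu$ the two points $0,\infty$ are each determined by one piece. So an automorphism fixes both, or exchanges them along with the pieces.

These arguments also apply over the dual numbers. The rest follows from Lemma~\ref{lem:iso}.
\end{proof}

\begin{lemma}\label{lem:X1}
Let $V_1$ be a branch at $X_1$ that is preserved by $\Deck X_1$. Suppose that its $\Deck X_1$-invariant tangent vectors are those tangent to the curve $\{X_\mu\}$. Let $\sigma\in\Aut X_1$ lift the map that is $r\leftrightarrow r'$ on one piece and the identity on the other. Then $V_1$ and $\sigma V_1$ are transversal.
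\end{lemma}

\begin{proof}
The groups $G$ and $\sigma G\sigma^{-1}$ are different, so they generate $\Deck X_1$. A common tangent vector is therefore tangent both to $\{X_\mu\}$ and to its image under $\sigma$. But $\sigma$ changes the sign of the first order variation of $p/q$ on one piece and not on the other. So the vector is zero.
\end{proof}

\section{Degree $4$ non-nodal}\label{sec:4a}

Each proof has three steps: we construct $Z$ and its charts, find the stable pairs, and compute the isomorphisms and Kodaira--Spencer maps.

\smallskip\emph{Step 1.} Consider the triples $(\alpha_i:\beta_i)\in(\bP^1)^3$ in which at most one $\alpha_i$ and at most one $\beta_i$ vanish. Their quotient by the scaling of $\alpha$ is $Z\simeq\Sigma$. The group $\Gamma=S_3\times S_2$ permutes the indices and exchanges $\alpha$ and $\beta$. To get $S_z$, adjoin square roots of those $\alpha_i,\beta_j$ that vanish at $z$.

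\smallskip\emph{Step 2.} Let $q(z)=\sum z_i^2-2\sum_{i<j}z_iz_j$. Define $Y\subset\bP^4$ and $D$ by
\[
w_1^2=q(\alpha_1z_1,\alpha_2z_2,\alpha_3z_3),\quad
w_2^2=q(\beta_1z_1,\beta_2z_2,\beta_3z_3),\quad
D=\{z_1z_2z_3=0\}.
\]
For $(i,j,k)$ in cyclic order and $\epsilon,\epsilon'=\pm1$, give the color $i+\epsilon\epsilon'$ to the line
\[
\Lambda_i^{\epsilon,\epsilon'}\colon\quad z_i=0,\quad
w_1=\epsilon(\alpha_jz_j-\alpha_kz_k),\quad
w_2=\epsilon'(\beta_jz_j-\beta_kz_k).
\]
The group $\Gamma$ acts by isomorphisms that permute the colors, provided odd permutations are combined with $w_1\mapsto-w_1$. The map $w\mapsto-w$ preserves the colors, whereas $w_1\mapsto-w_1$ alone does not permute them.

A general $Y$ is a smooth quartic del Pezzo surface. The six lines with $\epsilon\epsilon'=1$ form a hexagon $\Theta$ whose opposite sides have equal colors. The divisor in $|K_Y+\Theta|$ consists of two disjoint lines missing $\Theta$, and contracting them gives $\Sigma$. Each of the other six branch lines, of color $c$ say, meets the two sides of color $c-1$. So this is a Burniat pair of type $4a$.

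Stability can be checked on $\bP^2$, for one half of the two conics and the three lines. After the substitution $z_i=\zeta_i^2$, this becomes one half of the eight lines $\sum\pm\sqrt{\alpha_i}\,\zeta_i=0$ and $\sum\pm\sqrt{\beta_i}\,\zeta_i=0$. Each quadruple is either in general position, or consists of two double lines whose common point is off the other quadruple. So at most two lines coincide and at most four are concurrent, and the pair is stable. The reducible fibers are the following.
\begin{itemize}
\item For $\alpha=\beta$ we get a surface $Y_*$, with cover $X_*$. It consists of two smooth quadrics $w_1=\pm w_2$ glued along an uncolored conic. On each quadric, the $D_i$ are the tangent plane sections at three points of the conic. At each of these points the colors on the two sides are $c$ and $c+1$.
\item For $\alpha_1=0$ and $\beta=(1,1,1)$ we get two quadrics $w_1=\pm(\alpha_2z_2-\alpha_3z_3)$, and $h=\alpha_1$. On the double conic put $z_2=\alpha_3z$, $z_3=\alpha_2z$ and $r=(w_2+z_1)/z-\alpha_2-\alpha_3$. The lines over $z_2z_3=0$ meet it at $r=0,\infty$, and those over $z_1=0$ at $r=-2\alpha_2,-2\alpha_3$. The coloring rule shows that this is $Y_\mu$ with $\mu=\alpha_2/\alpha_3$.
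\item For $\alpha_1=\beta_2=0$ we get a cycle of four planes. On them the lines $z_1,z_2,z_3=0$ have alternately the colors $(3,1,1)$ and $(2,3,2)$. This is the wheel $\sP^4$.
\end{itemize}
All other fibers are normal. Lemma~\ref{lem:cover} applies on every chart.

\smallskip\emph{Step 3.} Let a tangent vector deform $X$ trivially. By Lemma~\ref{lem:iso}(4), it kills the square root coordinates, and the deformation of $(Y,D)$ is induced by a vector field on $\bP^4$. Average this field over the sign changes of $w_1,w_2$. Since it preserves $z_1z_2z_3=0$, it becomes diagonal. So the point of $Z$ does not move, and (B) holds.

Let $Y$ be irreducible. We claim that $\{z_3=0\}$ is the only hyperplane section contained in $D_1+D_2$. Any other one contains, up to symmetry, the line $\Lambda_1^{+,+}$. Each line of a reduced hyperplane section meets at least two others. In $D_1+D_2$, this line can meet only $\Lambda_3^{-,-}$ and $\Lambda_1^{-,-}$. So the section is $\Lambda_1^{+,+}+\Lambda_1^{-,-}+\Lambda_3^{+,+}+\Lambda_3^{-,-}$, with the first two lines meeting and the last two meeting. This forces $\alpha=\beta$, a contradiction.

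Hence an isomorphism between irreducible fibers permutes the $z_i$ up to scalars. It descends to $\bP^2$ and preserves the pair of conics. So it comes from $\Gamma$ and $w\mapsto-w$. This gives (A), with $a=8$, and one branch at each such surface.

An automorphism of $Y_*$ that preserves the pieces permutes the colors in the same way on both. The permutation commutes with $c\mapsto c+1$, so it is cyclic. If it is trivial, the automorphism fixes the conic pointwise, and there are two choices on each quadric. Including the exchange of the pieces, $|\Aut X_*|=4\cdot24$. With Lemma~\ref{lem:pieces} we obtain:
\[
\begin{array}{c|ccccc}
 &X_*&X_\mu\ (\mu\ne\pm1)&X_{-1}&X_1&\sP^4\\ \hline
|\Aut X|&96&16&32&64&64\\
8e_z&96&16&32&32&64
\end{array}
\]
Each of these surfaces occurs at one point of $Z/\Gamma$. So there is one branch everywhere except at $X_1$. There $\Deck X_1$ acts by $\sqrt{\alpha_1}\mapsto-\sqrt{\alpha_1}$, and the two branches are transversal by Lemma~\ref{lem:X1}. By Proposition~\ref{prop:count}, $\oM_{4a}=Z/\Gamma$.

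If $\alpha_i/\beta_i=\alpha_j/\beta_j$, the two conics and the line $z_k=0$ are tangent at one point, so $X$ is not klt. At the other points of the torus, $Y$ is smooth and $D$ has normal crossings. So the boundary has two components, one of them the image of the toric boundary. Theorem~\ref{thm:4a} is proved.

\section{Degree $4$ extended}\label{sec:4e}

\emph{Step 1.} A \emph{flag} on $\bP^1$ is a pencil $\ell$ of binary quadratic forms with a marked member $\gamma$. Let $d$ be the discriminant, a quadratic form on $\ell$. We use two normal forms, with a parameter $\theta$:
\[
\begin{array}{llll}
\text{type }0:&\ell=\{s^2-\xi\},&\gamma=\{\xi=\theta^2\},&d=4\xi;\\
\text{type }1:&\ell=\{s^2-\xi s+\theta^2\},&\gamma=\{\xi=\infty\},&d=\xi^2-4\theta^2.
\end{array}
\]
The \emph{special points} of a flag are the roots of $\gamma$ and of the squares in $\ell$. In both normal forms they are $0,\infty,\pm\theta$.

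For $\theta\ne0$ these flags are isomorphic to the \emph{standard} flag, which has type $0$ and $\theta=1$. Its automorphisms are $s\mapsto\pm s^{\pm1}$. We say that its special points $0,\infty$ have type $0$ and that $\pm1$ have type $1$. Moving a point of type $j$ to $\infty$ puts the standard flag into the normal form of type $j$ with $\theta=1$.

Equip $\bP^1_s$ and $\bP^1_t$ with standard flags, and let $Z$ and $\Gamma$ be the blowup and the group of Theorem~\ref{thm:4e}. Write a $(1,1)$-curve as
\[
F=c_{00}+c_{10}s+c_{01}t+c_{11}st,\qquad\delta=c_{00}c_{11}-c_{10}c_{01}.
\]
The sixteen nodes of the union of the eight lines form three orbits, of types $00$, $01$ and $11$. Near a point of this union, move the relevant special points to $\infty$. The lines become $c_{10}=c_{11}=0$ and $c_{01}=c_{11}=0$. Taking $\theta_1s$ and $\theta_2t$ as new coordinates gives the flags the parameters $\theta_1,\theta_2$. In this way $Z$ is described locally by:
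\begin{itemize}
\item[(i)] off the eight lines, $\theta_1=\theta_2=1$;
\item[(ii)] over a smooth point of their union, $\theta_1$ near $0$, $\theta_2=1$, and $F=F_0(t)+sF_1(t)$, where the linear forms $F_0,F_1$ are nonzero and taken up to scale, and the root of $F_0$ is not special;
\item[(iii)] over a node, in the last chart of \eqref{eq:charts}, $\theta_1,\theta_2$ near $0$ and $F=1+s+t+cst$;
\item[(iv)] over a node, in the other four charts, $\theta_1=\epsilon b_0$, $\theta_2=a_0$ and
\[F=1+a_1s+\epsilon b_1t+st.\]
Here $\{\epsilon=0\}\simeq\bP^1\times\bP^1$ has coordinates $(a_0:a_1)$ and $(b_0:b_1)$.
\end{itemize}
To get $S_z$, replace by their squares those of the coordinates $\theta_i$ in (ii) and (iii), and $a_0,b_0$ in (iv), that vanish at $z$. This divides $Z$ by reflections that belong to $\Gamma$.

If $\delta\ne0$, then $F$ identifies $\bP^1_s$ with $\bP^1_t$. In cases (i)--(iii), $S_z$ is then the universal deformation of a line with two flags. Indeed, a flag with $\theta=0$ has stabilizer $\bC^*$, and $\theta^2$ is a coordinate on a slice to its orbit.

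\smallskip\emph{Step 2.} Let $W=\ell_1\times\ell_2$, with coordinates $\xi,\eta$. We write $\gamma_i$ also for a linear form on $\ell_i$ that vanishes at the marked member. If $s,s'$ and $t,t'$ are the roots of the members $\xi$ and $\eta$, put
\[
\Phi_+=F(s,t)F(s',t'),\quad\Phi_-=F(s,t')F(s',t),\quad
B=\Phi_++\Phi_-,\quad\Phi=\Phi_+\Phi_-.
\]
Then $B$ has bidegree $(1,1)$ on $W$. Since $\Phi_+-\Phi_-=\delta(s-s')(t-t')$, we have $4\Phi=B^2-\delta^2d_1d_2$. Define the double cover $Y\subset\bP^4$ of the quadric $W$, branched along $\Phi$, by
\begin{equation}\label{eq:Y}
u+v=2B,\qquad uv=\delta^2d_1d_2 .
\end{equation}
Let $D$ be the preimage of the six lines $d_1\gamma_1d_2\gamma_2=0$, colored by
\begin{gather*}
D_1=\{d_1=v=0\}+\{\gamma_1=0\},\qquad D_2=\{d_2=u=0\}+\{\gamma_2=0\},\\
D_3=\{d_1=u=0\}+\{d_2=v=0\}.
\end{gather*}
The construction is $\Gamma$-equivariant, with $s\leftrightarrow t$ exchanging $u,v$ and the colors $1,2$.

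To identify the general pair, take $F=s-t$. Send $(x,y)\in\bP^1\times\bP^1$ to the members of $\ell_1,\ell_2$ that are orthogonal to $(s-x)(s-y)$ for the discriminant. This map has degree two and is branched where the two members share a root, that is, along $\Phi$. If the squares in the two pencils have roots $p_1,p_2$ and $p_3,p_4$, its base points are $(p_1,p_2),(p_2,p_1),(p_3,p_4),(p_4,p_3)$. The $(1,1)$-curve through them is contracted.

The anticanonical divisor $u=0$ contains one of the lines $x=p_j$, $y=p_j$ for each $j$. Up to $x\leftrightarrow y$, it must be $\{y=p_1,p_2\}+\{x=p_3,p_4\}$. This gives the extended Burniat divisors of Section~\ref{sec:def}.

\smallskip\emph{Cases (i)--(iii).} The members of $\ell_1,\ell_2$ that define the six lines have only special roots. So the conditions on $F$ imply that $\Phi$ contains none of the six lines. Two of them coincide only if $\theta_i=0$, and then the resulting double line meets $\Phi$ away from the other lines. Thus at most two of the six pass through any point of $\Phi$.

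For each of the lines $\Lambda$ we have $\Lambda\cdot\Phi=2$, so $(W,\Lambda+\frac12\Phi)$ is log canonical near $\Lambda$ by inversion of adjunction. Also, one half of any $(2,2)$-curve is log canonical. By convexity, $W$ with one half of $\Phi$ and of the six lines is log canonical. Hence $(Y,\frac12D)$ is stable. There are three kinds of fibers.
\begin{itemize}
\item If $\delta\ne0$ and $\ell_1\ne\ell_2$, then $\Phi$ is reduced and $Y$ is normal.
\item If $\delta\ne0$ and $\ell_1=\ell_2$, we are in case (i) and may take $F=1+cst$. The pieces are $\{u,v\}=\{4,4c^2\xi\eta\}$, and $Y=Y_\mu$ with $\mu=c^2$. Along the double curve $1+cst=0$, one has $h=(c_{10}s+c_{01}t)^2$.
\item If $\delta=0$, then $F=(s-s_0)(t-t_0)$ and $B=2m_1(\xi)m_2(\eta)$ with $m_i$ linear. The pieces $u=0$ and $v=0$ are copies of $W$, glued along the two colored lines $m_1m_2=0$, and $h=\delta^2$. The $D_i$ have bidegrees $(1,0),(0,3),(2,0)$ on one piece and $(3,0),(0,1),(0,2)$ on the other.
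\end{itemize}

In case (iv) we change the model over $\epsilon=0$. Put $\kappa=(a_0/a_1)^2$ and $\kappa'=(b_0/b_1)^2$.

\smallskip\emph{Type $00$.} Put $(z_0,\dots,z_3)=(1,\xi,\epsilon^2\eta,\xi\eta)$, so that $z_1z_2=\epsilon^2z_0z_3$. After rescaling $u,v$, the fiber over $\epsilon=0$ is
\begin{gather*}
z_1z_2=0,\quad uv=z_0z_3,\quad u+v=z_0+z_3-a_1^2z_1-b_1^2z_2,\\
D=\{z_0z_3(z_3-a_0^2z_1-b_0^2z_2)=0\}.
\end{gather*}
The half $z_2=0$ is the quadric $(u-z_0)(u-z_3)=-a_1^2uz_1$. On it, the three factors of $D$ come from $d_1$, $d_2$ and $\gamma_2$. For $a_1\ne0$ the coordinates $x=1-u/z_3$, $y=1-z_0/u$ identify it with $\sQ_\kappa$. For $a_1=0$ it is $\sP\sP$, and the new double line has color $3$. The other half is symmetric. The double line $u=z_3$ is pure on the first half, and $v=z_3$ is pure on the second. So the fiber is the wheel $\sQ_\kappa\sQ_{\kappa'}$.

\smallskip\emph{Type $11$.} Put $(z_0,\dots,z_3)=(1,\xi,\epsilon\eta,\xi\eta)$, so that $z_1z_2=\epsilon z_0z_3$. The fiber is
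\begin{equation}\label{eq:11}
z_1z_2=0,\quad uv=z_3^2-4a_0^2z_1^2-4b_0^2z_2^2,\quad
u+v=4(z_0+a_1z_1+b_1z_2)+2z_3 .
\end{equation}
The divisors $z_0=0$, $u=0$, $v=0$ have colors $1,2,3$ on the quadric $z_2=0$, and colors $2,3,1$ on the quadric $z_1=0$. They are tangent to the uncolored double conic at three distinct points. So the pair is slc along the conic by inversion of adjunction.

On the first quadric, if $a_0\ne0$, each of $uv=0$ and $z_0=0$ has normal crossings, and we apply convexity. If $a_0=0$, then $\frac12\{uv=0\}$ consists of two rulings of a cone, and $z_0=0$ is a conic transversal to them. So the pair is stable. For $a_1=b_1=0$ it is $Y_*$.

\smallskip\emph{Type $01$.} Here
\[
\tfrac12B=1+\epsilon b_1\eta+\epsilon^2a_0^2b_1^2-\xi(a_0^2+a_1^2+a_1\eta).
\]
For $\epsilon=0$ the surface \eqref{eq:Y} is normal, and $\Phi$ contains none of the six lines. The argument for cases (i)--(iii) applies away from the point $P$ given by $\xi=0$, $\eta=\infty$. At $P$ the functions $u/\eta,v/\eta$, which we again call $u,v$, are coordinates on the fiber. The leading form of $\cD$ in $u,v,\epsilon$ is
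\[
uv\,(uv-4b_0^2\epsilon^2)(u+v-4b_1\epsilon).
\]
Blow up $u=v=\epsilon=0$, with exceptional divisor $\cE$. Then $L=\cO(1)-\cE$ is base point free. The new piece is a plane, with uncolored double line $\epsilon=0$ and
\[
D_1=\{v(uv-4b_0^2)=0\},\quad D_2=\{u+v=4b_1\},\quad D_3=\{u=0\}.
\]
On the double line, $D$ cuts out $u^2v^2(u+v)$, so the pair is slc along it. On the affine plane it is log canonical: by convexity if $b_0\ne0$, and because its support has normal crossings if $b_0=0$.

Pass to the relative canonical model. The first piece becomes the cubic surface obtained by projecting from $P$, and the two lines through $P$ become nodes on its double line. One has $h=\epsilon$.

In every case Lemma~\ref{lem:cover} applies on $S_z$.

\smallskip\emph{Step 3.} The six kinds of fibers are distinguished by their pieces, their double curves and the bidegrees of the $D_i$. We treat them in turn.

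\smallskip\emph{Irreducible fibers.} Let $R_1,R_2$ be the classes of the fibers of $\xi,\eta$. Then
\[
L=R_1+R_2,\qquad D_1-D_2\sim4R_1-2L,\qquad R_1\cdot(D_1,D_2,D_3)=(0,4,2).
\]
Suppose that an isomorphism pulls $D_1'-D_2'$ back to $D_i-D_j$. Then $R_1\cdot(D_i-D_j)$ is divisible by $4$, so $\{i,j\}=\{1,2\}$. After applying $s\leftrightarrow t$ if necessary, the isomorphism preserves the colors and both fibrations. So it commutes with the involution $u\leftrightarrow v$.

The divisor $D_3$ and its conjugate determine $d_1$, $d_2$ and $u$ up to scalars. Then $D_1,D_2$ determine $\gamma_1,\gamma_2$. By \eqref{eq:Y}, the forms $d_1,d_2,B$ are determined up to scalars $c_1,c_2,c$ with $c^2=c_1c_2$.

For $F=s-t$, the form $-B$ is the polar form of the discriminant. So $d_1+d_2-2B$ is the pullback of the discriminant to $\ell_1\oplus\ell_2$. Dividing by its kernel recovers the space of binary quadratic forms, with its discriminant and both flags. Therefore the isomorphism is induced by an isomorphism of lines with two flags, and it extends to the charts.

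The argument also works over the dual numbers, because $H^1(\cO_Y)=0$ and so the two pencils extend uniquely. This gives (A), with $a=4$. It also gives (B) and a single branch at these points.

\smallskip\emph{The fibers with $\delta=0$.} By the bidegrees, an isomorphism exchanges the pieces exactly when it exchanges the rulings. So we may assume that it preserves both. It is determined by its restriction to the double lines, and it preserves the data $(\ell_i,d_i,\gamma_i,m_i)$.

Such data are equivalent to a flag with a non-special point. For $\theta=0$ they have no automorphisms, and for the standard flag their isomorphisms are $s\mapsto\pm s^{\pm1}$. So every isomorphism comes from $\Gamma$, and there is one branch. A vector in the Kodaira--Spencer kernel kills $\delta$ by Lemma~\ref{lem:iso}(4). It also deforms both sets of data trivially, so it is zero.

\smallskip\emph{The fibers $X_\mu$.} The functions $s,t$ are linearly independent on the double curve. So a vector in the Kodaira--Spencer kernel kills $c_{10}$ and $c_{01}$, and then it kills $\mu$.

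The stabilizer of the line $c_{10}=c_{01}=0$ has order $16$ and acts by $c\mapsto\pm c^{\pm1}$. So $X_\mu$ occurs at one point of $Z/\Gamma$. One has $4e_z=16$ for $\mu\ne\pm1$ and $4e_z=32$ for $\mu=\pm1$. By Lemma~\ref{lem:pieces}, there is one branch except at $X_1$. There $\Deck X_1$ acts by $(c_{10},c_{01})\mapsto-(c_{10},c_{01})$, and the two branches are transversal by Lemma~\ref{lem:X1}.

\smallskip
The stabilizer of a node is generated by $(a_1,\epsilon)\mapsto-(a_1,\epsilon)$, by $(b_1,\epsilon)\mapsto-(b_1,\epsilon)$, and in types $00$ and $11$ by $a\leftrightarrow b$. So $[z]$ is given by the pair $(\kappa,\kappa')$, which is unordered in these two types. If $k$ of its entries are $\infty$, then $e_z=2^k$, except that $e_z=2^{k+1}$ when $\kappa=\kappa'$ in types $00$ and $11$. In all three types, a vector in the Kodaira--Spencer kernel kills $\epsilon$.

\smallskip\emph{Type $00$.} Such a vector also kills $\kappa$ if $a_1\ne0$. If $a_1=0$ it kills $a_1$, because of the new double line. The same holds for $\kappa'$ and $b_1$, so (B) holds. By Lemma~\ref{lem:pieces}, $X$ determines $[z]$. Moreover $|\Aut X|=4e_z$, except for $\sP^4$, where $|\Aut X|=8e_z$.

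The double lines of $\sP^4$ have colors $3,2,3,1$ in cyclic order. So a nonzero element of $G$ fixes pointwise either the first and third lines, or only the second, or only the fourth. The conjugate of $G$ by a rotation of order four therefore meets $G$ trivially, and the two groups generate $\Deck X$. This group acts on the chart by the two sign changes above, with no fixed vector. So the two branches are transversal.

\smallskip\emph{Type $11$.} As for $Y_*$, an isomorphism that preserves the pieces permutes the colors cyclically. If $a_1\ne0$, then $z_0=0$ is the only smooth conic among the $D_i$ on the first piece, and similarly for $b_1$. So the permutation is trivial unless $X=X_*$.

If it is trivial, the isomorphism fixes the double conic pointwise and preserves $z_0,u,v$. It can then only rescale $z_1$ and $z_2$. By \eqref{eq:11}, this multiplies $(a_1,a_0^2)$ by $(c,c^2)$, and likewise $(b_1,b_0^2)$. The same is true to first order. So (B) holds, $X$ determines $[z]$, and $|\Aut X|=4e_z$ for $X\ne X_*$.

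At $X_*$ there are $96/32=3$ branches, permuted by rotating the three points of tangency. The derivative of $h$ is $d\epsilon\cdot z_0z_3$. It vanishes doubly at one of the three points and simply at the other two. So a vector tangent to two branches has $d\epsilon=0$.

On the first piece take $a_0=1$. To first order, the node of $z_0=0$ moves to $z_1=-a_1(u+v)/4$, while the nodes of $u=0$ and $v=0$ stay on the double conic. So a common tangent vector has $da_1=0$, and likewise $db_1=0$. Thus case (3) of Proposition~\ref{prop:count} applies.

\smallskip\emph{Type $01$.} On the plane, the $D_i$ are distinguished by their degrees and by their intersections with the double line. So an isomorphism preserves the colors and is a homothety there. It multiplies $(b_1,b_0^2)$ by $(c,c^2)$.

On the cubic, blow up the two nodes on the double line and contract that line. This recovers the quartic \eqref{eq:Y} with its divisors, also in families. The argument for irreducible fibers then gives an isomorphism of lines with two flags. It fixes $t=0,\infty$, so it multiplies $(a_1,a_0^2)$ by $(c',c'^2)$. As before, (B) holds and there is one branch.

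\smallskip
By Proposition~\ref{prop:count}, $\oM_{4e}=Z/\Gamma$, and the stack is singular exactly at $X_1$, $\sP^4$ and $X_*$.

\smallskip\emph{The boundary.} The surfaces are non-normal over $\delta=0$ and over the five orbits of exceptional divisors. Next consider the planes $F(s_0,t_0)=0$ with $s_0,t_0$ special. In type $00$, the curve $\Phi d_1d_2=0$ has a quadruple point, so $X$ is not klt. In type $01$, curves of all three colors meet at one point, which generically gives a singularity $\frac14(1,1)$. These are eight divisors.

Away from them, $Y$ is as in Section~\ref{sec:def}, and only the conics $H_i$ can be in special position. If they are tangent, or if exactly one passes through the node, then $X$ has an $A_1$ singularity. Both pass through the node exactly on the curve $\gamma_1=\gamma_2$. There $\Phi\gamma_1\gamma_2=0$ has a quadruple point, so $X$ is not klt.

\smallskip\emph{The nodal surfaces.} The conditions $\gamma_1\in\ell_2$ and $\gamma_2\in\ell_1$ define the smooth quadrics $c_{00}c_{01}=c_{10}c_{11}$ and $c_{00}c_{10}=c_{01}c_{11}$. Let $N_1,N_2\subset Z$ be their strict transforms. Then $\oM_{4b}=(N_1\cup N_2)/\Gamma$ is Cohen--Macaulay.

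Each quadric contains four of the eight lines and meets the others only at nodes. At a node that it contains, its equation in the coordinates of \eqref{eq:charts} is $y=xz$, $x=yz$ or $z=-xy$. Hence the $N_i$ are smooth and share no exceptional curve. The quadrics meet, generically transversally, in four lines, given by $\ell_1=\ell_2$ or $\gamma_1=\gamma_2$.

In suitable coordinates of type $00$ or $11$, each of these lines is $F=1+cst$. It is fixed pointwise by $s\leftrightarrow t$, which exchanges $N_1$ and $N_2$. So the quotient is normal in codimension one, and hence normal. Theorem~\ref{thm:4e} is proved.

\section{Degree $5$}\label{sec:5}

\emph{Step 1.} The six lines $\{\lambda_i=0,\ \lambda_j=\infty\}$ form a hexagon $C\subset(\bP^1)^3$. Let $Z$ be the blowup of $\Bl_C^+(\bP^1)^3$ at the point $\mathbf1=(1,1,1)$. This is the variety $Z_5$ of \cite[Theorem 1.4]{AH}. The group $\Gamma=C_3\times S_2$ rotates and inverts the $\lambda_i$. It acts simply transitively on the lines of $C$, and on the nodes of $C$. To get $S_z$, adjoin square roots of the equations of the exceptional divisors over $C$ that pass through $z$.

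\smallskip\emph{Step 2.} Away from $C$ and $\mathbf1$, take the constant quintic del Pezzo surface $Y_5$, with exceptional line $E$. Read $r_i=\lambda_i$ as a full fiber of the conic pencil $r_i$. The components of $D$ are smooth and pairwise transversal, and have multiplicity at most two. A conic through the intersection of two lines contains one of them. It follows that $D$ has multiplicity at most four at every point, so the pair is stable.

\smallskip\emph{Over $\mathbf1$.} Write $\lambda_i=1+\epsilon m_i$ with $m\in\bP^2$. Blow up $E\times\{\epsilon=0\}$, along which $\cD$ has multiplicity three. Then $L=-K_{Y_5}-\cE$ is base point free.

The new piece is the plane with affine part $x_1+x_2+x_3=0$, blown up at the origin. Its double curve is the line at infinity, which is uncolored and has $h=\epsilon$. The divisor $D_i$ is the strict transform of $x_i=0$ plus the total transform of $x_i=m_i$. Since $m\ne0$, the fiber is slc.

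In the relative canonical model, $Y_5$ is projected from $E$ onto a smooth quadric. At the point where $x_i=0$ meets the double curve, the two rulings of this quadric have color $i-1$.

\smallskip\emph{Over $C$.} We start from the toric family of degree $6$ pairs of \cite{AP26}. Fix a toric chart of $Z$. For a cocharacter $l$ in its cone, with $l_i=\ord\lambda_i$, put
\[
\Pi(l)=\{w\in\mathbb R^3:\ w_1+w_2+w_3=0,\ \ w_i\text{ lies between }0\text{ and }l_i\}.
\]
The vertices of $\Pi(l)$ depend linearly on $l$. Multiply each character $r^n$ by the monomial in $\lambda$ of order $-\min_{w\in\Pi(l)}\langle n,w\rangle$. Mumford's construction \cite{Mum72}, applied to the polygon with vertices $r_i^{\pm1}$, then gives a degeneration of $\Sigma\subset\bP^6$.

Over the orbit corresponding to $l$, the pieces are the toric surfaces of the cells cut out by the normal cones at the vertices of $\Pi(l)$. An edge of $\Pi(l)$ gives a double curve, and $h$ is the monomial whose order is the length of that edge.

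The section $1$ cuts out the horizontal boundary, which is anticanonical. Write $\{1,\lambda_i\}=\{\lambda_i',\lambda_i''\}$ with $\ord\lambda_i'\le\ord\lambda_i''$. The six interior curves are cut out by the section $\prod(1-r_i/\lambda_i')(1-\lambda_i''/r_i)$ of $\cO(2)$. So $L=\cO(1)$.

Up to $\Gamma$ there are three kinds of normal cones. On the corresponding pieces the functions \eqref{eq:f} reduce as follows, with $x,y$ suitable multiples of the listed characters.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|ccc|c}
\text{cone}&x,\ y&f_1&f_2&f_3&\text{piece}\\ \hline
\langle r_1,r_2\rangle&r_1,\ r_2&\frac{1-x}{xy}&x(1-y)&y(1-\kappa xy)&\sQ_\kappa\\
\langle r_2^{-1},r_1\rangle&r_2^{-1},\ r_1&\frac{x(1-y)}y&y(1-x)&\frac1x&\sP\\
\langle r_1^{\pm1},r_2^{-1}\rangle&r_2,\ r_3^{-1}&\frac{(y-x)(y-\lambda_1x)}{xy^2}&\frac{y(x-p)}{x^2}&\frac{x(y-q)}y&\sT
\end{array}
\]
Here $\sT=\sT(\lambda_1,\rho)$, with $\rho=(p:q)\in\bP^1$, is the plane blown up at the origin. Its double curve is the line at infinity, of color $2$, and
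\begin{gather*}
D_1=\{y(y-x)(y-\lambda_1x)=0\},\qquad D_2=\{x=0\}+\{x=p\},\\
D_3=\{y=q\}+(\text{exceptional curve}).
\end{gather*}
The lines $x=p$ and $y=q$ are taken with their total transforms. All these pairs are log canonical. Since $\Gamma$ acts on the polygon by rotations, pure lines are glued to mixed lines.

The section $r=(1,1,1)$ meets the open torus of the piece of the vertex $0\in\Pi(l)$. Blow it up and subtract $3\cE$ from the pullback of $\cD$. The family remains locally stable, and $L=\cO(1)-\cE$ defines the projection from the section. Pass to the relative canonical model. Only the piece of the vertex $0$ changes.

\smallskip\emph{Over the line $\lambda_2=0$, $\lambda_3=\infty$}, with $\lambda_1\in\bC^*$, the set $\Pi(l)$ is a segment. The nonzero vertex gives $\sT(\lambda_1,\rho)$ with $\rho=\lambda_2\lambda_3$. On the other piece put $x=1/r_2$ and $y=r_3$. The projection is $(r,r')=(x/y,(x-1)/(y-1))$, and its image is $\sU(\lambda_1,1)$. The fiber is
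\begin{equation}\label{eq:TU}
\sT(\lambda_1,\rho)\cup\sU(\lambda_1,1),
\end{equation}
where $y/x$ on $\sT$ is identified with $r$ on $\sU$. Let $\Delta$ be the closure of this stratum in $Z$.

\smallskip\emph{Over a node}, $\Pi(l)$ is a polygon, and the vertex $0$ gives $\sQ_1$. The projection $(x,y)\mapsto(\frac x{x-1},\frac y{y-1})$ turns it into $\sP$, with the same pure line. We call this piece \emph{marked}.

Take $(x,y,z)=(\lambda_2,\lambda_3,1/\lambda_1)$ in \eqref{eq:charts}. Then $\Pi(l)$ is the rectangle $[0,l_2]\times[0,l_3]$ cut by $w_2+w_3\le|l_1|$. Going around it from the marked piece gives the following table. Each row applies where all the listed $h$ vanish.
\[
\begin{array}{l|l|l}
\text{wheel}&h\text{ for the successive double lines}&\kappa\\ \hline
\sP\sQ\sQ&z,\ z,\ z&x/z,\ y/z\\
\sP\sQ\sP\sP&z,\ y,\ z/y,\ y&x/z\\
\sP\sP\sP\sQ&x,\ z/x,\ x,\ z&y/z\\
\sP^5&x,\ z/x,\ xy/z,\ z/y,\ y&\\
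\sP\sP\sQ\sP&x,\ y,\ x,\ y&z/xy
\end{array}
\]
So the points over a node correspond bijectively to the wheels of degree $5$ with a marked piece $\sP$. The chart $S_z$ has as coordinates the $\kappa$'s and the $\sqrt h$ of the double lines not on the marked piece. Lemma~\ref{lem:cover} applies on all charts.

\smallskip\emph{Step 3.} The four kinds of fibers have different pieces or double curves, so we treat them separately.

\smallskip\emph{Irreducible fibers.} An isomorphism induces an element of $\Aut Y_5=S_5$ that permutes the classes $[D_i]$. Any subgroup of $S_5$ strictly containing $\Gamma$ contains the involution $r_2\leftrightarrow r_3$. The fibers of $r_i$ meet $D_i,D_{i+1},D_{i+2}$ in $0,2,4$ points, so this involution does not permute the classes. Hence the isomorphism comes from $\Gamma$. This gives (A), with $a=4$, and one branch. Since $Y_5$ has no vector fields and $D_i$ determines $\lambda_i$, (B) holds.

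\smallskip\emph{Over $\mathbf1$.} As for $Y_*$, an isomorphism permutes the colors cyclically. If it preserves them, it is a homothety on the blown up plane, and one of two maps on the quadric. The inversion in $\Gamma$ acts trivially on the exceptional $\bP^2$. So $X$ determines $[z]$, and $|\Aut X|\le4e_z$. The equation $h=\epsilon$ and the lines $x_i=m_i$ give (B). There is one branch.

\smallskip\emph{The fibers \eqref{eq:TU}.} An isomorphism between pieces $\sT$ is linear in $x,y$ and preserves the colors, by their degrees. The divisors $D_2$ and $D_3$ meet the double curve only at $r=\infty$ and $r=0$. So the isomorphism is diagonal. Since $(p,q)\ne(0,0)$, it is determined by the scaling of $r$ that it induces. This scaling takes $\{1,\lambda_1\}$ to $\{1,\lambda_1'\}$, so it is $r\mapsto r$ or $r\mapsto r/\lambda_1$. To first order, together with Lemmas~\ref{lem:iso}(4) and~\ref{lem:pieces}, this gives (B).

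The scaling $r\mapsto r/\lambda_1$ does occur. On $\sT$ it is $y\mapsto y/\lambda_1$, and on $\sU$ we compose it with $r\leftrightarrow r'$. By Lemma~\ref{lem:iso}(3), it lifts to an isomorphism $X_z\simeq X_{\iota(z)}$, where
\begin{equation}\label{eq:iota}
\iota(\lambda_1,\rho)=(\lambda_1^{-1},\lambda_1\rho).
\end{equation}
Thus $X_z$ occurs exactly at $[z]$ and $[\iota(z)]$. By Lemma~\ref{lem:pieces}(2), it has $8$ automorphisms if $\iota(z)\ne z$, and $16$ otherwise. The stabilizer of $\Delta$ in $\Gamma$ is trivial, so $e_z=2$. Therefore $\nu$ is generically two-to-one on the image of $\Delta$, and there are exactly two branches at every surface \eqref{eq:TU}.

The nearby points of $\Delta$ on one branch also have two branches, so they lie on the other branch. The isomorphism \eqref{eq:iota} exchanges two colors on $\sU$ and none on $\sT$. So the branches are fixed by different copies of $G$, which generate $\Deck X$. This group acts on each branch by $\sqrt h\mapsto-\sqrt h$. Hence the two tangent spaces differ, and we get the singularity (1) of Theorem~\ref{thm:5}.

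\smallskip\emph{Wheels.} Lemmas~\ref{lem:iso}(4) and~\ref{lem:pieces} give (B). For a wheel with $n$ pieces, $e_z=2^{n-2}$, and $\nu$ forgets the marked piece. By \eqref{eq:count}, the branches correspond to the pieces $\sP$. So there is one branch at $\sP\sQ\sQ$, there are three at $\sP^3\sQ$, and five at $\sP^5$.

By the previous case, a translate of $\Delta$ on one branch is also a translate of $\Delta$ on exactly one other branch. We identify that branch from the double lines that the divisor smooths to first order, as read off from the table.

At $\sP^5$, number the double lines by $\bZ/5$. Each branch has three coordinate vectors $v_{i-1},v_i,v_{i+1}$, where $v_j$ smooths only the $j$-th line to first order. Its two translates of $\Delta$ are tangent to $\langle v_{i-1},v_i\rangle$ and $\langle v_i,v_{i+1}\rangle$. So they are shared with the two adjacent branches. Within them, the coordinate curves are the loci of wheels. Hence the $j$-th curve, and its tangent $v_j$, is common to the three branches in which it appears. The five vectors $v_j$ are independent.

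At $\sP^3\sQ$, number the double lines cyclically, with $\sQ$ between $4$ and $1$. Besides the direction of $\kappa$, the branches have coordinate vectors $\{v_3,v_4\}$, $\{v_4,v_1\}$ and $\{v_1,v_2\}$. To first order, $v_1,v_2,v_3,v_4$ smooth the sets of lines $\{1,3\}$, $\{2\}$, $\{3\}$, $\{2,4\}$. So they are independent modulo the direction of $\kappa$. The shared divisors are those containing $v_4$ and $v_1$, and all three branches contain the curve parametrized by $\kappa$.

In both cases the union $V$ of the branches is isomorphic to the union of their tangent spaces. To see this, map each coordinate subspace onto the corresponding smooth stratum by a map tangent to the identity, by induction on the dimension. This is possible because compatible maps from coordinate hyperplanes to a smooth germ extend to the whole space. The resulting map onto $V$ is injective on the Zariski tangent space, so it is an isomorphism. We get the singularities (2) and (3).

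Unions of coordinate subspaces are seminormal, and so are their finite quotients. Thus $\oM_5$ is seminormal. It is obtained from $Z/\Gamma$ by making the identifications \eqref{eq:iota} and by identifying the three markings of each wheel $\sP^3\sQ_\kappa$. Theorem~\ref{thm:5} is proved.

\end{document}
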